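\documentclass[aps,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Exact low-temperature response of an activated rearrangement to random pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how a thermally activated rearrangement in a three-dimensional elastic medium slows down when a fraction $c$ of the particles is pinned. In the limit of small $c$ and low temperature $T$ the whole relaxation function is obtained exactly, and its form does not depend on the anharmonic details of the rearranging region. The relaxation time obeys $\ln[\tau(c,T)/\tau(0,T)]=f(cn)$, where $f$ is an explicit function and $n\propto T^{-3/4}$ counts the particles that the rearrangement displaces by more than their vibrational amplitude. For small $cn$ this gives an exponential $c$-dependence, as seen in simulations, with a slope $3.9\,n$ that is fixed by properties of the bulk. For large $cn$ the exponential law fails and the activation energy grows like $c^{4/3}$.
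\end{abstract}

\maketitle

Why the relaxation time of a glass-forming liquid grows so quickly on cooling is still debated. Thermodynamic theories attribute this growth to amorphous order on an increasing length scale~\cite{adam_65,kirkpatrick_89}. Elastic theories instead describe the flow as a sequence of localized activated rearrangements, each of which deforms its surroundings like a solid~\cite{goldstein_69,dyre_06,ciamarra_26}. Both pictures can be fitted to the temperature dependence in the bulk, so it is useful to know what they imply for a perturbed liquid.

One such perturbation is to freeze a fraction $c$ of the particles of an equilibrium configuration~\cite{kim_03,cammarota_12,kob_13}. Kob and Coslovich~\cite{kob_14} found in simulations that the relaxation time then follows
\begin{equation}
\frac{\tau(c,T)}{\tau(0,T)}=\exp[cB(T)/T] \quad ,
\label{eq_kc}
\end{equation}
and that the slope $B/T$ varies only weakly below the mode-coupling temperature. They accounted for Eq.~(\ref{eq_kc}) by expanding the activation energy to first order in $c$, and related $B$ to the configurational entropy lost per pinned particle, which they had to extract from the same data.

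Other simulations have been collapsed onto a master curve $\ln[\tau(c,T)/\tau(0,T)]=f(c\xi^3)$, with $\xi$ interpreted as the range of amorphous order~\cite{karmakar_11,chakrabarty_15,das_17}. In these studies $f$ comes from the data or from a phenomenological argument. The closest microscopic calculation is due to Phan and Schweizer~\cite{phan_18}, who extended the elastically collective nonlinear Langevin equation theory to pinned hard spheres and obtained a roughly exponential growth. Phan later added the screening of the displacement field~\cite{phan_22}. Both works treat the pinned particles as an effective medium and rely on closure approximations. To our knowledge, $B$, $f$ and the range of validity of Eq.~(\ref{eq_kc}) have not been derived in a controlled way from an equation of motion in three dimensions.

Here we give such a derivation for the elementary event of the elastic picture, a localized rearrangement embedded in a harmonic medium. We do not expand the barrier in $c$ or replace it by its average. The results are asymptotically exact for this system, and complete proofs are given in the Supplementary Information (SI). Whether the $\alpha$-process of a given liquid can be reduced to such events is a separate question, to which we return at the end.

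The system consists of a core of finitely many particles, with displacements $q$, and of a surrounding network of particles at positions $\vec R_i$, with displacements $y$. Its energy is
\begin{equation}
U(q,y)=W(q)-y\cdot Fq+\tfrac12\,y\cdot Hy \quad .
\label{eq_model}
\end{equation}
Here $W$ is an anharmonic function, $H$ is the stiffness matrix of the network, and $F$ couples the core to its neighbors. We denote by $G=H^{-1}$ the static Green function. If the network is allowed to relax, the core feels the potential $V(q)=W(q)-\frac12 q\cdot F^TGFq$. We assume that $V$ has a basin with minimum $q_0$, and that the lowest exit from this basin is a saddle $q_\ddagger$ at height $E$.

When the core moves from the minimum to the saddle, the network is displaced by $d=GF(q_\ddagger-q_0)$. A rearrangement exerts no net force, so that far from the core $d_i\simeq\vec\Psi(\hat R_i)/R_i^2$~\cite{eshelby_57}. We set $k_B=1$ and assign to particle $i$ the energy
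\begin{equation}
\varepsilon_i=\tfrac12\,d_i\cdot G_{ii}^{-1}d_i \quad .
\end{equation}
Since $TG_{ii}$ is the covariance of the thermal vibrations, $\varepsilon_i>T$ means that $d_i$ exceeds the vibrational amplitude. Because $\varepsilon_i\sim R_i^{-4}$, the number of such particles is at low $T$
\begin{equation}
n(T)=\left(\frac{\varepsilon_0}{T}\right)^{3/4}
=\frac{\rho}{3}\int d\hat R\left[\frac{3|\vec\Psi(\hat R)|^2}{2\langle u^2\rangle}\right]^{3/4} .
\label{eq_n}
\end{equation}
The first form defines the energy $\varepsilon_0$. The second one holds for a medium of density $\rho$ with isotropic vibrations of mean square amplitude $\langle u^2\rangle$. The precise assumptions are listed in the SI, where they are verified for a lattice with an anharmonic core. For a disordered network they are hypotheses, which express that continuum elasticity holds at large distances.

We draw an equilibrium configuration with the core in its basin, and pin each particle independently with probability $c$. The remaining particles within a distance $L$ of the core follow Brownian dynamics. The relaxation function $C(t)$ is the probability, averaged over the pinning, that the core has not left its basin by time $t$, and $\tau$ is defined by $C(\tau)=e^{-1}$. We consider the limit
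\begin{equation}
c\to0,\qquad T\to0,\qquad Lc^{1/3}\to\infty,\qquad T\ln L\to0 \quad ,
\label{eq_limit}
\end{equation}
in which the system contains many pinned particles but is not exponentially large. In the bulk one then has $C(t)=e^{-k_0t}$, with the Kramers--Langer rate $k_0\propto e^{-E/T}$.

Our first result is that for a given set $S$ of pinned particles, and given pinned positions, the escape is still exponential. Its rate $k$ satisfies
\begin{equation}
\ln\frac{k_0}{k}=\Lambda-\sqrt{2\Lambda}\,Z+o(1+\Lambda),\qquad
\Lambda=\frac{d_S\cdot G_{SS}^{-1}d_S}{2T} \quad ,
\label{eq_rate}
\end{equation}
where the subscript $S$ denotes the restriction to the pinned particles and $Z$ is a standard Gaussian variable independent of $S$. The energy $T\Lambda$ is the cost of holding the pinned particles back while the core climbs to the saddle. The second term appears because they were frozen with thermal displacements, which may favor or oppose the rearrangement. These two terms are related in the same way as the reorganization energy and the energy fluctuations in Marcus theory~\cite{marcus_56}.

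The second result is the distribution of $\Lambda$. To leading order the pinned particles act independently, $\Lambda\simeq\sum_{i\in S}\varepsilon_i/T$, so that screening does not enter. The sum is dominated by the few pinned particles closest to the core, at distances of order $c^{-1/3}$. As in Holtsmark's problem of the field of random sources~\cite{chandrasekhar_43}, it has a stable law:
\begin{equation}
\frac{\Lambda}{x^{4/3}}\to\Lambda_1,\qquad
\langle e^{-p\Lambda_1}\rangle=e^{-\Gamma(1/4)\,p^{3/4}},\qquad x=c\,n(T) \quad .
\label{eq_stable}
\end{equation}

Equations~(\ref{eq_rate}) and (\ref{eq_stable}) show that $c$, $T$ and all microscopic details affect $k/k_0$ only through $x$. If the limit (\ref{eq_limit}) is taken at fixed $x$, then $\ln(k_0/k)$ converges to a random variable $X$ with
\begin{equation}
\langle e^{-sX}\rangle=\exp\left\{-\Gamma(\tfrac14)\,x\,[s(1-s)]^{3/4}\right\},\qquad 0\le s\le1 \quad .
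\label{eq_moments}
\end{equation}
Setting $s=1$ we see that the mean of the limiting rate distribution is still $k_0$. The slowing down is thus entirely due to a broadening of this distribution. The relaxation function converges to
\begin{equation}
C_x(t)=1-\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,
\frac{\Gamma(\frac32-i\nu)}{\frac14+\nu^2}\,(k_0t)^{\frac12+i\nu}\,
e^{-\Gamma(1/4)\,x\,(\frac14+\nu^2)^{3/4}} \quad ,
\label{eq_C}
\end{equation}
and hence
\begin{equation}
\ln\frac{\tau(c,T)}{\tau(0,T)}\to f(x) \quad ,
\label{eq_f}
\end{equation}
where the increasing function $f$ is the solution of $C_x(e^{f}/k_0)=e^{-1}$. It contains no adjustable parameter.

For small $x$ one finds $f(x)=bx+O(x^2)$, with
\begin{equation}
b=e\,\Gamma(\tfrac14)\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,
\frac{\Gamma(\frac32-i\nu)}{(\frac14+\nu^2)^{1/4}}\approx3.9 \quad .
\label{eq_b}
\end{equation}
This is the exponential law (\ref{eq_kc}), and its coefficient is now determined:
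\begin{equation}
B(T)=b\,T\,n(T)=b\,\varepsilon_0^{3/4}\,T^{1/4} \quad .
\label{eq_B}
\end{equation}
In Ref.~\cite{kob_14} the pinned particles were not chosen independently but kept at a distance of order $c^{-1/3}$ from each other. We show in the SI that such a choice gives the same $b$.

For large $x$ one has instead $f(x)\simeq b_\infty x^{4/3}$, where $b_\infty\approx6.7$ is defined by ${\rm Prob}(\Lambda_1>b_\infty)=e^{-1}$. This form also holds if $x$ diverges in the limit (\ref{eq_limit}), i.e.
\begin{equation}
T\ln\frac{\tau(c,T)}{\tau(0,T)}\simeq b_\infty\,\varepsilon_0\,c^{4/3}
\qquad\text{for}\qquad n(T)^{-1}\ll c\ll1 \quad .
\label{eq_large}
\end{equation}
The two asymptotes cross at $x\approx0.2$. The exponential law is therefore restricted to $c\ll1/n(T)$, a range that shrinks on cooling. Beyond it the activation energy is not an analytic function of $c$. An expansion of the mean barrier misses this behavior, because the mean is dominated by rare pinned particles close to the core. Accordingly, $\Lambda_1$ has an infinite average.

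These results bear on the interpretation of pinning experiments in two ways. Firstly, the slope $B/T$ is proportional to $|\vec\Psi|^{3/2}\langle u^2\rangle^{-3/4}$ and does not contain the bulk relaxation time. In the Adam--Gibbs and random first order expressions of Ref.~\cite{kob_14} it is proportional to the square of $\ln\tau(0,T)$, and the observed weak $T$-dependence has to be compensated by a decreasing entropy coefficient. Here a weak $T$-dependence follows without further input. Secondly, Eq.~(\ref{eq_f}) has exactly the scaling form proposed in Refs.~\cite{karmakar_11,chakrabarty_15,das_17}, with a length $\xi\propto T^{-1/4}$ that diverges on cooling. Yet our core has a fixed size and no amorphous order grows. A collapse of this type is thus not by itself evidence for such order.

One part of the mechanism is independent of elasticity. Consider any liquid with Newtonian dynamics, any $c$ and $T$, and the escape from any region of configuration space with a smooth boundary. Let $k_{\rm TST}$ be the bulk rate of transition state theory~\cite{hanggi_90}. Let $P_S$ and $Q_S$ be the probability densities of the positions of the particles in $S$ when the bulk is in equilibrium inside the region and on its boundary, respectively. Then (see SI)
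\begin{equation}
1-C(t)\le\left\langle\min\left\{1,\;k_{\rm TST}\,t\,Q_S/P_S\right\}\right\rangle \quad .
\label{eq_general}
\end{equation}
The escape is therefore slow whenever the pinned positions allow one to tell the basin from the transition state. For two Gaussians of covariance $TG_{SS}$ whose means differ by $d_S$, one has $Q_S/P_S=\exp(-\Lambda+\sqrt{2\Lambda}Z)$. Equation~(\ref{eq_rate}) states that in the elastic medium this likelihood ratio is the actual ratio of the rates.

Finally we point out what has not been shown. Our results concern a single rearrangement. They carry over to a population of independent regions with the same $\varepsilon_0$ and different bulk rates: if $C_0(t)$ is the bulk relaxation function, stretched or not, the pinned one is $\langle C_0(te^{-X})\rangle$. But we have not treated facilitation or competing saddles, and identifying $\tau$ with the $\alpha$-relaxation time of a liquid is a modeling assumption. Furthermore, the data of Ref.~\cite{kob_14} remain exponential over a wider range than the linear part of $f$. In those simulations the pinned particles are only a few diameters apart, far from the limit (\ref{eq_limit}), and we do not claim to describe them quantitatively.

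In summary, we have obtained the low-temperature response of an activated rearrangement to dilute pinning in closed form. The exponential $c$-dependence is the initial part of a universal scaling function, its slope is given by the displacement field and the Debye--Waller factor of the bulk, and it gives way to a $c^{4/3}$ law. Both ingredients of $n(T)$ can be measured without pinning any particle. Equations~(\ref{eq_C}) and (\ref{eq_B}) therefore offer a test of the elastic picture that requires no fit.

\newpage

\section{Supplementary Information}

{\bf Model and assumptions}

In the following $K$ denotes constants that do not depend on $c$, $T$, $L$ or $S$, and limits of random quantities are understood in probability or in distribution. The distances between the sites $\vec R_i$ are bounded from below, and the core, with $q\in\mathbb{R}^m$, is at the origin. The function $W$ is smooth and $F$ has finite support. The matrix $H$ is symmetric, non-negative, bounded and of finite range, and $G$ is the entrywise limit of $(H+\omega)^{-1}$ for $\omega\downarrow0$. Thus $HG=GH=1$, and $G\ge1/\|H\|$ on vectors of finite support. We make three assumptions.

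(i) The Green function satisfies $\|G_{ij}\|\le K/(1+|\vec R_i-\vec R_j|)$.

(ii) The point $q_\ddagger$ is a non-degenerate saddle of $V$ with one unstable direction. Exactly one of its two downhill sides belongs to a given bounded component $\mathcal A$ of $\{V<V(q_\ddagger)\}$, and $q_\ddagger$ is the only critical point on the boundary of $\mathcal A$. The lowest point $q_0$ of $\mathcal A$ is unique and non-degenerate.

(iii) One has $|d_i|\le K/R_i^2$. The number $\mathcal N(\varepsilon)$ of particles with $\varepsilon_i>\varepsilon$ satisfies $\mathcal N(\varepsilon)\,(\varepsilon/\varepsilon_0)^{3/4}\to1$ for $\varepsilon\to0$, with $\varepsilon_0>0$.

The core is said to be in its basin as long as $q\in D$, where $D$ is a fixed, sufficiently small, smooth neighborhood of the closure of $\mathcal A$.

The particles beyond the distance $L$ are integrated out. This replaces $H$ by $H_L=G_L^{-1}$, where $G_L$ is the restriction of $G$ to the ball of radius $L$, and it leaves $V$ and $d$ unchanged. By (i) we have $1/(KL^2)\le H_L\le K$. For any fixed $h$ of finite support, $H_Lh=Hh$ once $L$ is large. The mobile coordinates $u$ obey $\dot u=-\nabla U+\sqrt{2T}\,\times$ white noise.

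As an example, take a stable Bravais lattice with harmonic interactions of finite range, and add to the core an anharmonic energy that is invariant under translations. The Green function $\mathcal G$ of the perfect lattice is $O(1/R)$, and its first differences equal those of the continuum Green function up to $O(R^{-3})$~\cite{ehrlacher_16,braun_22}. With the index $0$ denoting the core, we have $G_{ij}=\mathcal G_{ij}-\mathcal G_{i0}\mathcal G_{00}^{-1}\mathcal G_{0j}$. This gives (i), and shows that $G_{ii}$ tends to the constant $\mathcal G_{ii}$. At a critical point of $V$ the displacement is $\mathcal G$ applied to the anharmonic forces, which sum to zero. Hence $d_i=\vec\Psi(\hat R_i)/R_i^2+O(R_i^{-3})$. If $\vec\Psi\neq0$, counting the sites with $\varepsilon_i>\varepsilon$ gives (iii) and Eq.~(\ref{eq_n}). A single bistable bond is the simplest case in which (ii) holds as well.\\

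{\bf Elastic energy of the pinned particles}

We use two elementary facts. The first is that for any $v$ of finite support
\begin{equation}
(Gv)_S\cdot G_{SS}^{-1}(Gv)_S\le v\cdot Gv \quad .
\label{si_cs}
\end{equation}
This is the Cauchy--Schwarz inequality for the form $G$, applied to $v$ and $G_{SS}^{-1}(Gv)_S$. Taking $v=Hh$, with $h$ of finite support, gives $h_S\cdot G_{SS}^{-1}h_S\le h\cdot Hh$.

For the second, let $v$ be supported within a fixed distance of some point, and put $g=Gv$. Let $\chi$ equal 1 within a distance $R/2$ of that point and 0 beyond $R$, with slope at most $2/R$. Then $h=\chi g$ satisfies, for large $R$,
\begin{equation}
h\cdot Hh=v\cdot Gv-\tfrac12\sum_{ij}(\chi_i-\chi_j)^2\,g_i\cdot H_{ij}g_j
=v\cdot Gv+O(|v|^2/R) \quad .
\label{si_cut}
\end{equation}
Indeed, the sum has $O(R^3)$ non-zero terms, and by (i) each of them is $O(|v|^2R^{-4})$.

Let $R_S$ be the distance from the core to the nearest pinned particle. Since ${\rm Prob}(R_S<R)\le KcR^3$, it diverges, and we can disregard the event that a core particle is pinned. Define the $m\times m$ matrix
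\begin{equation}
M=(GF)_S^T\,G_{SS}^{-1}\,(GF)_S \quad .
\end{equation}
Take $v=Fq$ and $R=R_S/2$. Then $h$ vanishes on $S$, so that $(Gv)_S=(G(v-Hh))_S$. Equations~(\ref{si_cs}) and (\ref{si_cut}) give $q\cdot Mq\le v\cdot Gv-2v\cdot h+h\cdot Hh=O(|q|^2/R_S)$. Hence
\begin{equation}
\|M\|\le K/R_S\to0 \quad .
\label{si_M}
\end{equation}

Next we show that
\begin{equation}
T\Lambda=\sum_{i\in S}\varepsilon_i+o(c^{4/3}) \quad .
\label{si_add}
\end{equation}
Fix a large number $A$. Let $S_1$ be the set of pinned particles within the distance $Ac^{-1/3}$ of the core, and $S_2=S\setminus S_1$. The mean number of particles in $S_1$ is at most $KA^3$. Since $R_S$ is of order $c^{-1/3}$, the sum $\sum_{S_1}\varepsilon_i$ is $O(c^{4/3})$ in probability. For the remaining ones, (iii) gives
\begin{equation}
\Big\langle\sum_{i\in S_2}\varepsilon_i\Big\rangle\le
K\Big\langle\sum_{i\in S_2}|d_i|^2\Big\rangle\le Kc^{4/3}/A \quad .
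\label{si_tail}
\end{equation}
Put $R=c^{-1/4}$. The probability that a particle of $S_1$ has another pinned particle within the distance $3R$ is at most $KA^3cR^3\to0$, so we may assume that there is no such pair.

For a lower bound, note that $2T\Lambda$ is the maximum of $2v\cdot d-v\cdot Gv$ over vectors $v$ supported on $S$. It can thus only decrease if $S$ is replaced by $S_1$. The matrix $G_{S_1S_1}$ is block diagonal up to entries $O(1/R)$, which gives $T\Lambda\ge(1-o(1))\sum_{S_1}\varepsilon_i$.

For an upper bound, let $h$ be the sum of $d_{S_2}$ and of the fields $G_{\cdot i}G_{ii}^{-1}d_i$, $i\in S_1$, each cut off at the distance $R$ from $\vec R_i$. Then $h_S=d_S$, and the pieces are too far apart to be coupled by $H$. Equations~(\ref{si_cs}) and (\ref{si_cut}) give
\begin{equation}
T\Lambda\le\tfrac12h\cdot Hh\le(1+O(1/R))\sum_{i\in S_1}\varepsilon_i+K\sum_{i\in S_2}|d_i|^2 \quad .
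\end{equation}
Letting first $c\to0$ and then $A\to\infty$ proves Eq.~(\ref{si_add}).

Now set $a=p/(\varepsilon_0c^{4/3})$ with $p>0$. For independent pinning,
\begin{equation}
\ln\Big\langle e^{-a\sum_S\varepsilon_i}\Big\rangle
=-(1+O(c))\,c\sum_{R_i\le L}\left(1-e^{-a\varepsilon_i}\right) \quad .
\end{equation}
Extending the sum to all sites changes the right hand side by at most $Kca/L=Kp/(\varepsilon_0Lc^{1/3})\to0$. The full sum equals $\int_0^\infty e^{-\lambda}\mathcal N(\lambda/a)\,d\lambda$. By (iii), which also implies $\mathcal N(\varepsilon)\le K\varepsilon^{-3/4}$, and by dominated convergence, $c$ times this integral tends to $\Gamma(1/4)p^{3/4}$. Since $Tx^{4/3}=\varepsilon_0c^{4/3}$, this proves Eq.~(\ref{eq_stable}).\\

{\bf Barrier in the pinned system}

In the configuration used for the pinning, the core position $q^\circ$ has a density proportional to $e^{-V/T}$ on $D$, so that $q^\circ-q_0=O(\sqrt T)$. The vector $\eta=y-GFq^\circ$ is an independent Gaussian with covariance $TG_L$. Given $y_S$, the other coordinates are distributed with the Boltzmann weight of the pinned system, restricted to $q\in D$.

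Integrating out the mobile part of the network adds to $V(q)$ the term $\frac12(y-GFq)_S\cdot G_{SS}^{-1}(y-GFq)_S$. Up to a constant, the core therefore feels the potential
\begin{equation}
V_S(q)=V(q)+\tfrac12(q-q^\circ)\cdot M(q-q^\circ)-j\cdot(q-q^\circ) \quad .
\end{equation}
For given $S$, the force $j=(GF)_S^TG_{SS}^{-1}\eta_S$ is a centered Gaussian with covariance $TM$. By Eq.~(\ref{si_M}), $V_S$ converges to $V$ on bounded sets, together with all its derivatives. It thus has a minimum near $q_0$ and a saddle near $q_\ddagger$, and we denote their energy difference by $E_S$.

Put $\Delta=q_\ddagger-q_0$ and $\delta V=V_S-V$. We have $\Delta\cdot M\Delta=2T\Lambda$, and hence $|M\Delta|^2\le2T\Lambda\|M\|$. Moreover $j\cdot\Delta=T\sqrt{2\Lambda}\,Z$, where $Z$ is a standard Gaussian independent of $S$. Therefore
\begin{equation}
\delta V(q_\ddagger)-\delta V(q_0)=T\Lambda-T\sqrt{2\Lambda}\,Z+(q_0-q^\circ)\cdot M\Delta \quad ,
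\end{equation}
where the last term is $O(T\sqrt{\Lambda\|M\|})$. A small perturbation shifts the energy of a non-degenerate critical point by $\delta V+O(|\nabla\delta V|^2)$, evaluated at the unperturbed point. At both points $|\nabla\delta V|^2=O(T\|M\|(1+\Lambda))$. We conclude that
\begin{equation}
(E_S-E)/T=\Lambda-\sqrt{2\Lambda}\,Z+o(1+\Lambda) \quad .
\label{si_barrier}
\end{equation}
\\

{\bf Escape rate}

Let $\theta$ be the time at which $q$ leaves $D$. Consider any sequence of systems with $T\to0$, $L\to\infty$, $T\ln L\to0$, $R_S\to\infty$ and $V_S\to V$. We show that $k\theta$ converges to an exponential variable of mean one, where
\begin{equation}
k=\frac{\omega_0}{2\pi}\sqrt{\frac{\det V''(q_0)}{|\det V''(q_\ddagger)|}}\;e^{-E_S/T}
\label{si_kramers}
\end{equation}
and $\omega_0>0$ does not depend on the sequence. The bulk is included as the case $S=\emptyset$. Since the conditions on $R_S$ and $V_S$ hold in probability, Eqs.~(\ref{si_barrier}) and (\ref{si_kramers}) then prove Eq.~(\ref{eq_rate}).

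Equation~(\ref{si_kramers}) is the classical Kramers--Langer formula~\cite{langer_69}, and we follow the variational method of Ref.~\cite{bovier_04}. The thermodynamic limit of the harmonic rate of a lattice defect has been studied in Ref.~\cite{braun_20}. We give the argument because here the number of particles and the potential change together with $T$.

{\it Unstable mode.} Let $\hat H$ be the block of $H_L$ that belongs to the mobile particles. Up to a constant, $U=V_S(q)+\frac12z\cdot\hat Hz$, where $z=y-\hat H^{-1}Fq+{\rm const}$. We have $1/(KL^2)\le\hat H\le K$ and $F^T\hat H^{-1}F=F^TGF-M\le K$.

At the saddle, the Hessian of $U$ has one negative eigenvalue $-\omega$. Its unit eigenvector $\ell=(\ell_q,\ell_y)$, which we orient out of the basin, satisfies
\begin{equation}
\ell_y=(\hat H+\omega)^{-1}F\ell_q,\qquad
\left[W''+\omega-F^T(\hat H+\omega)^{-1}F\right]\ell_q=0 \quad .
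\end{equation}
For each fixed power $N$, one has $\hat H^NF=H^NF$ once $R_S$ and $L$ are large. By polynomial approximation, $(\hat H+\omega)^{-1}F$ thus converges in norm to $(H+\omega)^{-1}F$, locally uniformly in $\omega>0$. The limit of the matrix in brackets increases with $\omega$ with slope at least one, and tends to $V''(q_\ddagger)$ for $\omega\downarrow0$. It is therefore singular at exactly one value $\omega_0>0$, with a one-dimensional kernel. It follows that $\omega\to\omega_0$ and that $\ell$ converges.

{\it Reduction to $m+1$ variables.} Write the $z$-component of $\ell$ as $\ell_y-\hat H^{-1}F\ell_q=\kappa\hat z$, with $\kappa\ge0$ and $\hat z\cdot\hat H\hat z=1$. Put $\zeta=\hat z\cdot\hat Hz$ and $z_\perp=z-\zeta\hat z$. In equilibrium, $w=(q,\zeta)$ is independent of $z_\perp$ and has the potential $\mathcal V(w)=V_S(q)+\zeta^2/2$. Let $w_\ddagger$ be its saddle, $\mathcal V_\ddagger$ the energy and $J$ the Hessian at this point, and $\bar\ell=(\ell_q,\kappa)$.

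The eigenvalue equation gives $\bar\ell\cdot J\bar\ell=-\omega$, so that $\kappa$ converges too. It also shows that the unstable coordinate
\begin{equation}
\sigma=\ell\cdot(u-u_\ddagger)=-\bar\ell\cdot J(w-w_\ddagger)/\omega
\end{equation}
depends on $w$ only. Writing $w-w_\ddagger=\sigma\bar\ell+w_\perp$, we have
\begin{equation}
\mathcal V=\mathcal V_\ddagger-\tfrac12\omega\sigma^2+\tfrac12w_\perp\cdot Jw_\perp+O(|\sigma|^3+|w_\perp|^3) \quad ,
\label{si_exp}
\end{equation}
and $J$ is positive definite on the hyperplane of the $w_\perp$. We fix $r>0$ so small that, for $|\sigma|,|w_\perp|\le r$, the remainder is a small fraction of $\omega\sigma^2+w_\perp\cdot Jw_\perp$. In the limit, the point $q_\ddagger+r\ell_q$ lies below the saddle and outside $\mathcal A$. We take $D$ so small that its closure excludes this point.

Let $\nabla$ be the gradient with respect to $u$, and take derivatives with respect to $w$ at fixed $z_\perp$. The bounds on $\hat H$ and $F^T\hat H^{-1}F$ give, for any function $\psi$,
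\begin{equation}
|\partial_\sigma\psi|=|\ell\cdot\nabla\psi|\le|\nabla\psi|,\qquad
|\nabla_w\psi|^2\le KL^2|\nabla\psi|^2 \quad .
\label{si_grad}
\end{equation}
They also show that $\nabla\zeta=(-F^T\hat z,\hat H\hat z)$ is bounded. Hence $|\nabla\psi|\le K|\nabla_w\psi|$ if $\psi$ depends on $w$ only.

{\it Variational principle.} Let $\mu$ be the normalized Boltzmann measure on $q\in D$. For $p>0$,
\begin{equation}
p\langle e^{-p\theta}\rangle=\min_\psi\int\left[p(1-\psi)^2+T|\nabla\psi|^2\right]d\mu \quad ,
\label{si_var}
\end{equation}
where $\psi$ vanishes for $q\notin D$. Indeed, the minimizer is $1-\langle e^{-p\theta}\rangle_u$, where the average is over trajectories that start from $u$, and an integration by parts gives the value of the minimum. This minimizer lies between 0 and 1. We keep $p/k$ fixed and show that the minimum is asymptotic to $pk/(p+k)$. This is the Laplace transform statement of the exponential law.

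{\it Upper bound.} Let $\mathcal Q$ be the box $|\sigma|\le\sigma_0$, $|w_\perp|\le r$, and let $\Omega=\{\mathcal V<\mathcal V_\ddagger+2\delta\}$. By (ii), we can fix $\sigma_0$ and $\delta$ so small that $\Omega$ avoids the lateral face of $\mathcal Q$ and is cut in two by $\mathcal Q$. The part $\Omega_0$ that contains the minimum is attached to the face $\sigma=-\sigma_0$ only, and $q\in D$ on $\Omega_0$ and on $\mathcal Q\cap\Omega$.

Define $\psi_*(w)$ to be 1 on $\Omega_0$, $\Theta(\sigma)$ on $\mathcal Q$, and 0 elsewhere. Here $\Theta$ decreases from 1 to 0 with $\Theta'\propto e^{-\omega\sigma^2/2T}$. Multiply $\psi_*$ by a smooth function of $\mathcal V$ that equals 1 below $\mathcal V_\ddagger+\delta$ and 0 above $\mathcal V_\ddagger+2\delta$.

Then $\int(1-\psi_*)^2d\mu\to0$. The region $\mathcal V>\mathcal V_\ddagger+\delta$ contributes at most $kT^{-K}e^{-\delta/T}$ to the gradient term. In the rest of $\mathcal Q$ we have $|\nabla\psi_*|=|\Theta'|$, since $|\ell|=1$. With $\mathcal Z=\int_{q\in D}e^{-\mathcal V/T}dw$, Laplace's method gives
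\begin{equation}
T\int|\nabla\psi_*|^2d\mu\simeq\frac{\omega}{2\pi}\,\frac{e^{-\mathcal V_\ddagger/T}}{\mathcal Z}
\int e^{-(\omega\sigma^2+w_\perp\cdot Jw_\perp)/2T}dw\simeq k \quad ,
\label{si_up}
\end{equation}
because the last integral equals $(2\pi T)^{(m+1)/2}|\det J|^{-1/2}$. The choice $\psi=p\psi_*/(p+k)$ yields the upper bound.

{\it Lower bound.} We bound the functional for each $z_\perp$ separately, so that $d\mu=e^{-\mathcal V/T}dw/\mathcal Z$ from now on. We can assume that $0\le\psi\le1$ and $T\int|\nabla\psi|^2d\mu\le p$, since otherwise there is nothing to prove.

Fix a smooth, bounded, connected domain $\mathcal O$ inside the basin on which $\mathcal V\le\mathcal V_\ddagger-\delta'$ for some $\delta'>0$. We choose it to contain the minimum and the tube $-r\le\sigma\le-r/2$, $|w_\perp|\le T^{2/5}$. Let $\alpha$ be the unweighted mean of $\psi$ on $\mathcal O$. The ordinary Poincar\'e inequality and Eq.~(\ref{si_grad}) give
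\begin{equation}
\int_{\mathcal O}(\psi-\alpha)^2dw\le
KL^2\mathcal Z\,e^{(\mathcal V_\ddagger-\delta')/T}\int|\nabla\psi|^2d\mu
\le KL^2T^{-K}e^{-\delta'/T} \quad .
\label{si_poin}
\end{equation}
This is exponentially small, since $T\ln L\to0$. The density of $\mu$ is at most $T^{-K}$ and $\mu(\mathcal O)\to1$. Hence $\int(1-\psi)^2d\mu=(1-\alpha)^2+o(1)$.

On each line with $|w_\perp|\le T^{2/5}$, the function $\psi$ vanishes at $\sigma=r$. For $-r\le\sigma_1\le-r/2$, the Cauchy--Schwarz inequality and Eq.~(\ref{si_exp}) give
\begin{equation}
\int_{-r}^{r}(\partial_\sigma\psi)^2e^{-\mathcal V/T}d\sigma\ge
\frac{\psi(\sigma_1,w_\perp)^2}{\int_{-r}^re^{\mathcal V/T}d\sigma}\simeq
\psi(\sigma_1,w_\perp)^2\sqrt{\frac{\omega}{2\pi T}}\;
e^{-(\mathcal V_\ddagger+w_\perp\cdot Jw_\perp/2)/T} \quad ,
\end{equation}
uniformly in $w_\perp$. We average over $\sigma_1$, integrate over $w_\perp$, and use Eq.~(\ref{si_poin}) to replace $\psi$ by $\alpha$. The remaining Gaussian integral is the one of Eq.~(\ref{si_up}), so that $T\int|\nabla\psi|^2d\mu\ge k(\alpha^2-o(1))$. Since $p(1-\alpha)^2+k\alpha^2\ge pk/(p+k)$, the proof is complete.\\

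{\bf Relaxation times}

The preceding section implies that $C(t)=\langle e^{-kt}\rangle+o(1)$, uniformly in $t$, and that $k_0\tau(0,T)\to1$. At fixed $x$, Eqs.~(\ref{eq_rate}) and (\ref{eq_stable}) give $X=\Lambda-\sqrt{2\Lambda}Z$ with $\Lambda=x^{4/3}\Lambda_1$. The average over $Z$ turns $e^{-sX}$ into $e^{-s(1-s)\Lambda}$, which proves Eq.~(\ref{eq_moments}), also for complex $s$ with $0\le{\rm Re}\,s\le1$. Equation~(\ref{eq_C}) follows by averaging the Mellin representation
\begin{equation}
1-e^{-kt}=\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,\frac{\Gamma(2-s)}{s(1-s)}\,(kt)^s,\qquad s=\tfrac12+i\nu \quad .
\end{equation}
The limit $C_x(t)$ is continuous and strictly decreasing in $t$, and hence Eq.~(\ref{eq_f}) holds.

We can also write $C_x(t)=\langle\varphi(\Lambda)\rangle$, where $\varphi(\lambda)$ is the average over $Z$ of $e^{-\gamma}$, with $\gamma=k_0t\,e^{-\lambda+\sqrt{2\lambda}Z}$. A Gaussian integration by parts gives $\varphi'(\lambda)=\langle\gamma^2e^{-\gamma}\rangle$, which lies between 0 and 1. Thus $C_x$ and $f$ increase with $x$.

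The $\Gamma$ function in Eq.~(\ref{eq_C}) decays exponentially, so that $C_x(t)$ is smooth for $x\ge0$ and $t>0$. At $x=0$ and $k_0t=1$ one has $t\,\partial_tC_x=-e^{-1}$. The implicit function theorem gives $f=bx+O(x^2)$ with $b=e\,\partial_xC_x$, which is Eq.~(\ref{eq_b}). Since $\Lambda$ has the L\'evy measure $x\,\frac34\lambda^{-7/4}d\lambda$, an equivalent expression is
\begin{equation}
b=e\int_0^\infty\lambda^{-3/4}\varphi'(\lambda)\,d\lambda\qquad\text{at}\quad k_0t=1 \quad .
\label{si_b}
\end{equation}

If $x\to\infty$, then $\Lambda\to\infty$, and Eq.~(\ref{eq_rate}) shows that $x^{-4/3}\ln(k_0\theta)$ converges to $\Lambda_1$. This variable has a positive continuous density on $(0,\infty)$, so that the quantiles converge as well. This proves Eq.~(\ref{eq_large}), and in the same way $f(x)/x^{4/3}\to b_\infty$. The value of $b_\infty$ follows from the series for the stable law~\cite{feller_71},
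\begin{equation}
{\rm Prob}(\Lambda_1>\lambda)=\frac1\pi\sum_{N\ge1}\frac{(-1)^{N+1}}{N!}\,
\Gamma\!\left(\frac{3N}{4}\right)\sin\!\left(\frac{3\pi N}{4}\right)
\left[\Gamma(\tfrac14)\lambda^{-3/4}\right]^N ,
\end{equation}
which equals $e^{-1}$ when the bracket is close to $0.87$.\\

{\bf Uniform pinning}

Suppose that $S$ is chosen independently of the displacements, that each particle is pinned with probability $c$, and that any two pinned particles are at least $a_0c^{-1/3}$ apart, with $a_0>0$ fixed. The proofs of Eqs.~(\ref{si_M}) and (\ref{si_add}) used only the probability $c$ and the absence of close pairs, so they still apply. Hence Eq.~(\ref{eq_rate}) holds, and at fixed $x$ we have $C(t)=\langle\varphi(\sum_S\varepsilon_i/T)\rangle+o(1)$.

At most one pinned particle is closer to the core than $a_0c^{-1/3}/2$. By Eq.~(\ref{si_tail}) and $|\varphi'|\le1$, omitting all others changes $C(t)$ by $O(x^{4/3})$. With at most one pinned particle, $C(t)-\varphi(0)$ is the sum of $c\,[\varphi(\varepsilon_i/T)-\varphi(0)]$ over the sites within that distance. Extending this sum to all sites again costs $O(x^{4/3})$, and (iii) then gives
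\begin{equation}
C(t)=e^{-k_0t}+x\int_0^\infty\lambda^{-3/4}\varphi'(\lambda)\,d\lambda+O(x^{4/3})+o(1) \quad .
\end{equation}
Comparing with Eq.~(\ref{si_b}), we find $\ln[\tau(c,T)/\tau(0,T)]=bx+O(x^{4/3})+o(1)$, with the same $b$ as for independent pinning.\\

{\bf Bound for an arbitrary liquid}

Let the region be $\{\Xi<0\}$, where $\Xi$ is a smooth function of all positions, and let the masses be equal to one. The equilibrium measures inside the region and on its boundary are proportional to $e^{-U/T}1_{\Xi<0}$ and $e^{-U/T}\delta(\Xi)|\nabla\Xi|$. The rate $k_{\rm TST}$ is $\sqrt{T/2\pi}$ times the ratio of the second total weight to the first.

For fixed pinned positions, the canonical distribution of the mobile particles is stationary. The probability to start inside the region and to leave it before time $t$ is at most the mean number of outward crossings of the boundary. Conditioned on starting inside, it is therefore at most
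\begin{equation}
t\,\sqrt{\frac{T}{2\pi}}\;
\frac{\int e^{-U/T}\delta(\Xi)\,|\nabla'\Xi|\,dr'}{\int e^{-U/T}1_{\Xi<0}\,dr'} \quad ,
\end{equation}
where the primes refer to the mobile particles. Since $|\nabla'\Xi|\le|\nabla\Xi|$, this does not exceed $k_{\rm TST}\,t\,Q_S/P_S$. The probability is also at most one. Averaging over $S$, and over the pinned positions with the density $P_S$, gives Eq.~(\ref{eq_general}).

\end{document}
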